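\documentclass[reqno,12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\OK}{{\mathcal O}_{\K}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\frD}{{\mathfrak D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\ord}{ord}
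\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Linear independence of values of $G$-functions:\\ the case of a single series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F(z)=\sum_{k\ge0}A_kz^k$ be a non-polynomial $G$-function with coefficients in a number field $\K$, and let $F_n^{[s]}(z)=\sum_{k\ge0}\frac{A_k}{(k+n)^s}z^{k+n}$. Fischler and Rivoal proved that, at a non-singular point $z_0\in\K^*$ of a star-shaped domain, the values $F_n^{[s]}(z_0)$ with $s\le S$ and \emph{all} $n\ge1$ span a $\K$-vector space of dimension $\gg\log S$.

We prove that one arbitrary value of $n$ is enough, and that $s$ can moreover be restricted to any arithmetic progression. If the progression has modulus $q$, the dimension is $\gg(\log S/\log\log S)^{1+1/\varphi(q)}$; the exponent is $2$ when $s$ is unrestricted or has a given parity. This holds on every branch and at every point $z_0\in\K^*$, singular or not. In particular, a convergent Dirichlet series whose coefficients are those of a non-polynomial $G$-function takes infinitely many irrational values on every arithmetic progression of integers.

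The proof uses the difference equation satisfied by a Mellin transform of $F$, a zero estimate for difference modules in $\varphi(q)$ variables, and an interpolation determinant whose blocks have very unequal sizes.
\end{abstract}

\section{Introduction}

We view $\Qbar$ as a subfield of $\C$. Following Siegel \cite{siegel}, a series $F(z)=\sum_{k\ge0}A_kz^k$ with algebraic coefficients is called a $G$-function if it satisfies a non-zero linear differential equation over $\Qbar(z)$, and if the conjugates of $A_0,\dots,A_k$ and their least common denominator grow at most geometrically with $k$. Examples are algebraic power series, multiple polylogarithms and the generating series of Ap\'ery's numbers.

The classical irrationality theorems for values of $G$-functions require the point to be very close to the origin. At other points one tries instead to bound from below the dimension of the space spanned by a family of values, as Ball and Rivoal \cite{BR} did for odd zeta values, and Rivoal \cite{riv} and Marcovecchio \cite{marco} for polylogarithms. Fischler and Rivoal attached such a family to every $G$-function, namely
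$$
F_n^{[s]}(z)=\sum_{k=0}^\infty\frac{A_k}{(k+n)^s}\,z^{k+n}.
$$
Assume that $F$ is not a polynomial and has coefficients in a number field $\K$, and let $z_0\in\K^*$. They proved that
\begin{equation}\label{eqFR}
\dim_\K\Span_\K\big\{F_n^{[s]}(z_0):\ n\ge1,\ 0\le s\le S\big\}\ge\frac{1+o(1)}{[\K:\Q]\,C(F)}\,\log S,
\end{equation}
first for $z_0$ inside the disk of convergence \cite{FR1}, then for $z_0$ in the star-shaped domain $\mathcal D_F$ to which $F$ extends, provided $z_0$ is not a singularity of the differential equation \cite[Theorem~1]{FR2}. Lepetit \cite{lepetit} extended the first result to rational shifts of $n$. For polylogarithms, odd zeta values and some of their periodic twists, Fischler \cite{fis} and Mistiaen \cite{mis1,mis2} have since obtained bounds of order $\sqrt{S/\log S}$.

In \eqref{eqFR} the integer $n$ has to vary. It can be restricted to $1\le n\le\ell_0$, where $\ell_0$ depends on $F$, but $\ell_0=1$ only in hypergeometric situations. For instance, if $A_k=\sum_j\binom kj^2\binom{k+j}j^2$ are Ap\'ery's numbers, then \eqref{eqFR} concerns the two series
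\begin{equation}\label{eqapery}
\sum_{k=0}^\infty\frac{A_kz_0^k}{(k+1)^s}\qquad\mbox{and}\qquad\sum_{k=0}^\infty\frac{A_kz_0^k}{(k+2)^s}
\end{equation}
taken together (see \cite[\S2]{FR1}). Even with $S$ in place of $\log S$, it would not prevent the first one from being rational for every $s$. The purpose of this paper is to deal with \emph{one prescribed series}.

\bigskip

We need some notation. Let $L_F$ be a non-zero differential operator of minimal order $\mu$ such that $L_FF=0$. It is Fuchsian (see \S\ref{ssecG}). Hence there is an integer $\kappa\ge1$, depending only on $F$, such that its solutions and their derivatives of order less than $\mu$ are $O(|z-z_0|^{-\kappa})$ as $z$ tends along a segment to any $z_0\in\C^*$. We put $s_0=\kappa+1$.

Let $\calP$ be a polygonal path from $0$ to $z_0\neq0$ that does not come back to $0$, and along which $F$ can be continued analytically except possibly at the endpoint. Let $n$ be a positive rational number, and fix a determination of $z^n$ along $\calP$. Since $z\frac{\dd}{\dd z}F_n^{[s+1]}=F_n^{[s]}$, all the $F_n^{[s]}$ can be continued along $\calP$. For $s\ge s_0$ they have a finite limit at the endpoint, denoted by $F_n^{[s]}(z_0)$. When $z_0\in\mathcal D_F$ and $\calP=[0,z_0]$, these are the values in \eqref{eqFR}. We write $\varphi$ for Euler's function.

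\begin{Th}\label{thmain}
Let $F$ be a non-polynomial $G$-function with coefficients in a number field $\K$. Let $z_0\in\K^*$, let $\calP$ be a path as above, and fix a positive rational number $n$ and integers $q\ge1$ and $\bar s$. Then for every sufficiently large $S$,
\begin{multline*}
\dim_\K\Span_\K\big\{F_n^{[s]}(z_0):\ s_0<s\le S,\ s\equiv\bar s\bmod q\big\}\\
\ge c(F,q)\left(\frac{\log S}{[\K:\Q]\log\log S}\right)^{1+1/\varphi(q)},
\end{multline*}
where $c(F,q)>0$ depends only on $F$ and $q$.
\end{Th}

The main point is that $n$ is fixed. Theorem \ref{thmain} also strengthens \cite[Theorem 1]{FR2} in three other respects.
\begin{itemize}
\item The integer $s$ is restricted to an arbitrary arithmetic progression. The case $q=2$ answers the question on parity raised in \cite[\S3.1]{FR2}.
\item Singular points, points on the cuts of $\mathcal D_F$ and all branches are allowed.
\item Although the family is smaller, the bound grows faster than $\log S$ for every $q$. For $q\le2$ it has order $(\log S/\log\log S)^2$.
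\end{itemize}
One may expect the dimension in Theorem \ref{thmain} to grow linearly with $S$. We do not prove this, nor any bound which is a power of $S$. In particular, for the special series studied in \cite{fis,mis1,mis2} the bounds of these papers are larger than ours.

Applying Theorem \ref{thmain} to $\sum_{k\ge0}A_{k+1}z^k$ with $n=1$, $z_0=1$ and $\calP=[0,1]$, and using Abel's theorem, we obtain the following result.

\begin{coro}\label{corun}
Let $\sum_{k\ge1}A_kz^k$ be a non-polynomial $G$-function with coefficients in a number field $\K$. Assume that the Dirichlet series $\sum_{k\ge1}A_kk^{-s}$ converges for some $s$. Then its values at the large integers $s$ of any given arithmetic progression span a $\K$-vector space of infinite dimension.
\end{coro}

For example, this applies to each series in \eqref{eqapery} separately, for every algebraic $z_0$ with $0<|z_0|\le(\sqrt2-1)^4$. With a multiple polylogarithm, for which $1$ is a singularity, it gives the following.

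\begin{coro}\label{corde}
Fix $p\ge2$ and positive integers $s_2,\dots,s_p$. As $s\ge2$ runs through any arithmetic progression, infinitely many of the multiple zeta values
$$
\zeta(s,s_2,\dots,s_p)=\sum_{k_1>k_2>\cdots>k_p\ge1}\frac1{k_1^{s}k_2^{s_2}\cdots k_p^{s_p}}
$$
are linearly independent over $\Q$.
\end{coro}

\medskip

The linear forms constructed in \cite{FR1,FR2} involve several values of $n$, so we proceed differently. The numbers in Theorem \ref{thmain} are the Taylor coefficients of a function $g(u)$ built from a Mellin transform of $F$. Suppose for simplicity that $q=1$. Then $g$ satisfies a linear difference equation, which yields for every integer $a$ an identity
$$
g(u)=\sum_ic_i(a,u)\,Y_i(a+u),
$$
with $c_i(a,u)\in\K(u)$ and fixed meromorphic functions $Y_i$. No arithmetic information on the $Y_i$ is used, and this is why the other values of $n$ play no role: once their poles are removed, we only approximate them by polynomials with complex coefficients.

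If the first $S$ coefficients of $g$ span a space of dimension $d$, then $g\equiv\sum_{j=1}^d\xi_jh_j\bmod u^S$ with $h_j\in\K[u]$. We form a determinant with the Taylor coefficients of $(a+u)^kc_i(a,u)$ for $k<D_1$ and of $(a+u)^kh_j(u)$ for $k<D_2$, times suitable polynomials. Its entries lie in $\K$, and its logarithmic height is $O((D_1^2+dD_2^2)\log\log S)$ after division by a large common factor. The identity above makes it smaller than expected by a factor $\exp(-cD_1D_2\log S)$. The choice $D_1\asymp\sqrt d\,D_2$ then gives $\sqrt d\gg\log S/\log\log S$. For general $q$, the point $a$ runs through a lattice of rank $\varphi(q)$.

Several ingredients come from earlier work. The theorem of Andr\'e, Chudnovsky and Katz was applied to recurrences in \cite[\S4]{FR1}. The denominator estimate \eqref{eqdelta} is a variant of \cite[Lemma 2]{fis}, and plays the same role. Interpolation determinants are due to Laurent \cite{laurent}. Hankel determinants were recently applied to zeta values in \cite{fauzan} and in \cite{FLSZ}; in the latter paper, non-vanishing also comes from a difference equation. Our zero estimate combines the pattern of Shidlovsky's lemma \cite[Chapter 3]{shid} with Philippon's theorem \cite{phil}.

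\bigskip

The paper is organized as follows. In \S\ref{secmellin} we state a result on difference equations (Theorem \ref{thdiff}) and check that Mellin transforms of $G$-functions satisfy its assumptions. We introduce a difference module in \S\ref{secmodule} and prove the zero estimate in \S\ref{seczero}. The analytic and arithmetic estimates are in \S\ref{secest}. Theorems \ref{thdiff} and \ref{thmain} are proved in \S\ref{secfin}.

\section{Mellin transforms and difference equations}\label{secmellin}

In this section we define a class of meromorphic functions, state a Diophantine result on their Taylor coefficients, and show that the generating series of the $F_n^{[s]}(z_0)$ belongs to this class. The house of an algebraic number is the largest modulus of its conjugates, $\OK$ is the ring of integers of $\K$, and $\theta=z\frac{\dd}{\dd z}$.

\subsection{Notation and statement}\label{ssecadm}

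We call a sequence $(f_k)_{k\ge0}$ in $\Qbar(x)$ \emph{moderate} if there are positive integers $b,m,C$ with the following property. For every $N\ge1$ there is a positive integer $\delta\le C^N$ such that $\delta f_0,\dots,\delta f_N$ are linear combinations of
\begin{equation}\label{eqmod}
x^i\quad(0\le i\le m)\qquad\mbox{and}\qquad(bx-j)^{-i}\quad(1\le i\le m,\ j\in\Z,\ |j|\le CN),
\end{equation}
whose coefficients are algebraic integers of house at most $C^N$. We may always enlarge $m$ and replace $b$ with a multiple, at the cost of changing $C$. Moderate sequences are stable under addition, multiplication by a fixed polynomial, shifts of the index, and substitutions $x\mapsto\pm x+j$ with a fixed $j\in\Z$.

Consider a difference equation of order $\ell\ge1$:
\begin{equation}\label{eqdiff}
\sum_{j=0}^\ell p_j(x)\Phi(x+j)=0,\qquad p_j\in\K[x],\quad p_0p_\ell\neq0.
\end{equation}
For $0\le i<\ell$, let $(\gamma_{i,a})_{a\in\Z}$ be the sequence in $\K(x)$ such that $\sum_jp_j(x+a)\gamma_{i,a+j}(x)=0$ for all $a\in\Z$, with $\gamma_{i,i}=1$ and $\gamma_{i,a}=0$ for the other $a\in\{0,\dots,\ell-1\}$. For every solution $\Phi$ of \eqref{eqdiff} and all $a,a'\in\Z$ we have
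\begin{align}
\Phi(x+a)&=\sum_{i=0}^{\ell-1}\gamma_{i,a}(x)\,\Phi(x+i),\label{eqshift}\\
\gamma_{i,a+a'}(x)&=\sum_{k=0}^{\ell-1}\gamma_{k,a}(x+a')\,\gamma_{i,a'+k}(x).\label{eqcocycle}
\end{align}
Indeed, in each identity both sides satisfy the same recurrence in $a$ and agree for $0\le a<\ell$. We say that Eq.~\eqref{eqdiff} is moderate if all the sequences $(\gamma_{i,a})_{a\ge0}$ and $(\gamma_{i,-a})_{a\ge0}$ are.

A meromorphic function $\Phi$ on $\C$ is \emph{admissible of order $\ell$ over $\K$} if it satisfies a moderate equation \eqref{eqdiff}, and if $\sin(\pi bx)^m\Phi(x)$ is entire of exponential type for some positive integers $b,m$. Every complex multiple of $\Phi$ is then admissible too.

\begin{Th}\label{thdiff}
Let $\Phi_1,\dots,\Phi_q$ be admissible over $\K$, and let $\ell$ be the sum of their orders. Let $\omega_1,\dots,\omega_q\in\K^*$ span a $\Q$-vector space of dimension $r$. Assume that
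$$
g(u)=\Phi_1(\omega_1u)+\cdots+\Phi_q(\omega_qu)
$$
is holomorphic at $0$ and is not a rational function. Write $g(u)=\sum_{s\ge0}g_su^s$. Then for every sufficiently large $S$,
$$
\dim_\K\Span_\K(g_0,\dots,g_{S-1})\ge\ell^{-1/r}\left(\frac{\log S}{84\,r\cdot r!\,[\K:\Q]\log\log S}\right)^{1+1/r}.
$$
\end{Th}

\begin{Remark}
With $g(u)=\exp(u\log\alpha)$, where $\alpha\in\K^*$ and $\log\alpha\ne0$, Theorem \ref{thdiff} gives back the Hermite--Lindemann theorem.
\end{Remark}

\subsection{The difference equation attached to a $G$-operator}\label{ssecG}

By the theorem of Andr\'e, Chudnovsky and Katz (see \cite[\S3]{andre} and the introduction of \cite{FR2}), the minimal operator of a $G$-function has the following property.
\begin{itemize}
\item[(G)] It is Fuchsian with rational exponents. At $0$ it has a basis of solutions of the form $(f_1(z),\dots,f_\mu(z))\,z^\Gamma$, where the $f_i$ are $G$-functions and $\Gamma\in M_\mu(\Q)$ is triangular. The same holds at $\infty$ with $1/z$ in place of $z$.
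\end{itemize}
Property (G) is clearly preserved by the substitutions $z\mapsto1/z$ and $z\mapsto z_0z$ with $z_0\in\Qbar^*$, by conjugation by $z^n$ with $n\in\Q$, and by left multiplication by a non-zero element of $\Qbar(z)$.

\begin{Prop}\label{propmod}
Let $L=\sum_{j=0}^\ell z^jQ_j(\theta)$ have order $\mu\ge1$ and property {\rm(G)}, where $\ell\ge1$, $Q_j\in\K[X]$ and $Q_0Q_\ell\ne0$. Then Eq.~\eqref{eqdiff} with $p_j(x)=Q_j(-x-j)$ is moderate.
\end{Prop}

\begin{proof}
Let $y$ be an indeterminate. Since $Q_0\neq0$, the equation $Lw=z^y$ has a unique solution in $z^y\Qbar(y)((z))$, of the form $w=\sum_{k\ge0}\beta_k(y)z^{y+k}$. We first prove that $(\beta_k)$ is moderate.

Write this equation as a system $\theta\mathbf w=B\mathbf w+z^y\mathbf v$ for $\mathbf w={}^t(w,\theta w,\dots,\theta^{\mu-1}w)$, where $B$ and $\mathbf v$ have entries in $\K(z)$. By (G), the homogeneous system has a fundamental matrix $U(z)z^\Gamma$ such that the entries of $U=\sum_{k\ge0}U_kz^k$ are $G$-functions; thus $\theta U=BU-U\Gamma$. Since $L$ is Fuchsian with rational exponents, its wronskian is a constant times a product of rational powers of linear polynomials. Hence $1/\det U$ is a $G$-function up to a power of $z$, and so are the entries of $U^{-1}\mathbf v=\sum_{j\ge-j_0}\mathbf v_jz^j$. The vector
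$$
\mathbf w=U(z)\sum_{j\ge-j_0}(y+j-\Gamma)^{-1}\mathbf v_j\,z^{y+j}
$$
solves the system. Therefore $\beta_k(y)$ is the first entry of $\sum_{j=-j_0}^kU_{k-j}(y+j-\Gamma)^{-1}\mathbf v_j$. Now $(y-\Gamma)^{-1}$ is a sum of matrices of $M_\mu(\Q)$ multiplied by terms $(y-\lambda)^{-i}$, with $\lambda\in\Q$ and $1\le i\le\mu$. The definition of a $G$-function then shows that $(\beta_k)$ is moderate.

Fix $i$ and put $w=\sum_{a\ge1}\gamma_{i,-a}(x)z^{a-x}$. The coefficient of $z^{k-x}$ in $Lw$ is
$$
\sum_{0\le j\le\min(\ell,k-1)}p_j(x-k)\gamma_{i,j-k}(x).
$$
It is zero if $k>\ell$. If $1\le k\le\ell$ it equals $\rho_k(x)=-\sum_{j=k}^\ell p_j(x-k)\gamma_{i,j-k}(x)$, which is a polynomial. By uniqueness,
$$
\gamma_{i,-a}(x)=\sum_{k=1}^{\min(a,\ell)}\rho_k(x)\,\beta_{a-k}(k-x)\qquad(a\ge1),
$$
so that $(\gamma_{i,-a})_{a\ge0}$ is moderate.

The same argument applies to $\check L=\sum_jz^jQ_{\ell-j}(-\theta)$, which is obtained from $L$ by $z\mapsto1/z$ and multiplication by $z^\ell$. Let $\check\gamma_{i,a}$ be the corresponding rational functions. Comparing recurrences and initial values gives $\gamma_{i,a}(x)=\check\gamma_{\ell-1-i,\,\ell-1-a}(1-\ell-x)$. Hence $(\gamma_{i,a})_{a\ge0}$ is moderate too.
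\end{proof}

\subsection{The generating series of the numbers $F_n^{[s]}(z_0)$}

\begin{Prop}\label{propmellin}
In the setting of Theorem \ref{thmain}, the series
$$
\Phi(x)=\sum_{s>s_0}F_n^{[s]}(z_0)\,(-x)^{s-1}
$$
extends to an admissible function over $\K$, whose order depends only on $F$. It has infinitely many poles, all of them in $(-\infty,0)$.
\end{Prop}

\begin{proof}
Put $f_s(z)=F_n^{[s]}(z_0z)$ along the path $z_0^{-1}\calP$ from $0$ to $1$. On this path we use the continuous determination of $\log z$ that vanishes at the endpoint. For $s\ge s_0$ and ${\rm Re}\,x>-n$ let
$$
\Psi_s(x)=\int_0^1z^xf_s(z)\frac{\dd z}z .
$$
Since $\theta f_{s+1}=f_s$, integration by parts gives $\Psi_s(x)=F_n^{[s+1]}(z_0)-x\Psi_{s+1}(x)$. By iteration, $\Phi(x)$ is the Taylor series of $(-x)^{s_0}\Psi_{s_0}(x)$ at $0$.

Cut the integral at a point $z_1$ of the first segment, close to $0$. The part from $z_1$ to $1$ is entire of exponential type. The part from $0$ to $z_1$ is a non-zero constant times
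$$
\sum_{k\ge0}\frac{A_kz_0^k}{(k+n)^{s_0}}\cdot\frac{z_1^{x+k+n}}{x+k+n}.
$$
Hence $\Phi$ is meromorphic on $\C$, and its poles are the points $-k-n$ such that $A_k\neq0$. If $b\ge1$ is an integer with $bn\in\Z$, then $\sin(\pi bx)/(x+k+n)=O(e^{\pi b|x|})$ uniformly in $k$. Therefore $\sin(\pi bx)\Phi(x)$ is entire of exponential type.

The operator $L_F$ can be chosen with coefficients in $\K[z]$. After multiplication by a power of $z$ it reads $\sum_{j=0}^{\ell_F}z^j\widetilde Q_j(\theta)$ with $\widetilde Q_0\widetilde Q_{\ell_F}\neq0$. Let $\ell=\ell_F+\kappa+\mu+s_0$ and
$$
L=(1-z)^{\kappa+\mu+s_0}\sum_{j=0}^{\ell_F}(z_0z)^j\widetilde Q_j(\theta-n)=\sum_{j=0}^{\ell}z^jQ_j(\theta).
$$
Then $L$ has property (G), $Q_0Q_\ell\neq0$, and $L\theta^{s_0}f_{s_0}=Lf_0=0$. Multiply this equation by $z^x\,\dd z/z$, with ${\rm Re}\,x>0$, and integrate by parts. The boundary terms at $0$ vanish. So do those at $1$: indeed $\theta^kf_{s_0}=O(|1-z|^{-\kappa})$ for $k<\mu+s_0$, while the factor $(1-z)^{\kappa+\mu+s_0}$ is differentiated fewer than $\mu+s_0$ times in these terms. We obtain
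$$
0=\sum_{j=0}^\ell Q_j(-x-j)(-x-j)^{s_0}\Psi_{s_0}(x+j)=\sum_{j=0}^\ell Q_j(-x-j)\Phi(x+j).
$$
This equation is moderate by Proposition \ref{propmod}.
\end{proof}

\section{A difference module in several variables}\label{secmodule}

From now on, until \S\ref{ssecfinun}, we work in the setting of Theorem \ref{thdiff}. We fix integers $b,m$ that are suitable for all the $\Phi_j$, both in \eqref{eqmod} and in the growth condition. In this section we interpret $g$ as the restriction to a line of a function of $t=(t_1,\dots,t_r)$, and we derive the identity \eqref{eqkey} on which the proof rests.

\subsection{Setting}

Let $E$ be the $\Q$-span of the $\omega_j$, and choose a $\Q$-linear form on $E$ that vanishes at no $\omega_j$. The forms that have the same signs at $\omega_1,\dots,\omega_q$ make up an open cone. This cone contains a basis $\psi_1,\dots,\psi_r$ of the dual of $E$ such that all $\psi_i(\omega_j)$ are integers. Let $\eta=(\eta_1,\dots,\eta_r)$ be the dual basis of $E$, and put $\lambda_j(t)=\sum_i\psi_i(\omega_j)t_i$. Then:
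\begin{itemize}
\item the numbers $\eta_1,\dots,\eta_r$ are linearly independent over $\Q$, and $\lambda_j(\eta)=\omega_j$;
\item the coefficients of each $\lambda_j$ are non-zero integers of the same sign.
\end{itemize}
Multiplying all the $\omega_j$ by a positive integer does not change the dimension in Theorem \ref{thdiff}. So we may assume that $\eta_i\in\OK$ for every $i$.

Let $\calA$ be the noetherian domain obtained from $\K[t]$ by inverting all $\lambda_j(t)-\alpha$ with $\alpha\in\Q$. By a \emph{difference module} we mean a finitely generated $\calA$-module with an additive action $(\tau^e)_{e\in\Z^r}$ of $\Z^r$, such that $\tau^e(fw)=f(t+e)\,\tau^ew$ for $f\in\calA$. Submodules and morphisms are required to be compatible with this action.

\begin{lem}\label{lemmod}
Every difference module is torsion-free and has finite length. The $\K$-vector space $\Hom(\calM,\calM')$ of morphisms between two difference modules has finite dimension.
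\end{lem}

\begin{proof}
A non-zero ideal of $\calA$ that is stable under translations contains a non-zero polynomial. Taking successive finite differences, it contains a non-zero constant. Applying this to the annihilator of the torsion submodule shows that there is no torsion. Thus a non-zero quotient has positive rank, and the length is at most the rank.

Morphisms are invariant vectors in a finite-dimensional $\K(t)$-vector space with a semi-linear action of $\Z^r$. The invariant elements of $\K(t)$ are the constants. Considering a shortest linear relation, we see that invariant vectors which are independent over $\K$ are independent over $\K(t)$. This proves the last assertion.
\end{proof}

Let $\calE$ be the set of maps $w:\Z^r\to\K((u))$. We let $f\in\calA$ and $e\in\Z^r$ act on $\calE$ by
$$
(fw)(a)=f(a+\eta u)\,w(a),\qquad(\tau^ew)(a)=w(a+e).
$$
The first formula makes sense because $\lambda_j(\eta)\neq0$. We identify elements of $\K((u))$ with constant maps, and write $\ord$ for the order at $u=0$.

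Denote by $\gamma^{(j)}_{i,a}$ the rational functions attached to the equation of $\Phi_j$; all their poles are rational. Define $c_{j,i}\in\calE$ by
\begin{equation}\label{eqcji}
c_{j,i}(a)=\gamma^{(j)}_{i,-\lambda_j(a)}\big(\lambda_j(a+\eta u)\big)\in\K(u).
\end{equation}
Eq.~\eqref{eqshift} gives
\begin{equation}\label{eqg}
g(u)=\sum_{j,i}c_{j,i}(a)\,\Phi_j\big(\lambda_j(a+\eta u)+i\big)\qquad\mbox{for every }a\in\Z^r,
\end{equation}
and Eq.~\eqref{eqcocycle} gives $\tau^ec_{j,i}=\sum_k\gamma^{(j)}_{i,k-\lambda_j(e)}(\lambda_j(t+e))\,c_{j,k}$. Therefore the $\ell$ maps $c_{j,i}$ span a difference module $\calC\subset\calE$. Among them we choose a maximal family $c_1,\dots,c_{\ell'}$ that is linearly independent over $\calA$; we have $\ell'\le\ell$.

\subsection{Normalization of $g$}\label{ssecnorm}

Let $\calR\subset\K(u)$ be the set of constant maps that belong to $\calC$. It is isomorphic to $\Hom(\calA,\calC)$, so it has finite dimension over $\K$. Choose a basis $\rho_1,\dots,\rho_f$ of $\calR\cap\K[[u]]$ and integers $k_1,\dots,k_f$ such that the coefficient of $u^{k_i}$ in $\rho_j$ is $1$ if $i=j$ and $0$ otherwise.

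The function $g-\sum_ig_{k_i}\rho_i$ is non-zero since $g$ is not rational. For large $S$, its first $S$ Taylor coefficients lie in $\Span_\K(g_0,\dots,g_{S-1})$. It is therefore enough to prove the lower bound for this function, which \emph{we denote by $g$ from now on}. Then $g_{k_i}=0$ for every $i$.

Let $\nu_0$ be the largest of $\ord g,k_1,\dots,k_f$. For every $T>\nu_0$ and every $\K$-linear form $X$ on $\Span_\K(g_0,\dots,g_{T-1})$ we have
\begin{equation}\label{eqnorm}
\ord\Big(c+\sum_{s<T}X(g_s)u^s\Big)\le\nu_0\qquad\mbox{for every }c\in\calR\setminus\{0\}.
\end{equation}
Indeed $c$ has either a pole at $0$ or a non-zero coefficient of some $u^{k_i}$.

There is a non-zero $Q\in\OK[t]$ such that all $Qc_{j,i}$ and $Q\rho_i$ lie in $\sum_k\K[t]\,c_k$. Hence \eqref{eqg} yields, for the new function $g$,
\begin{equation}\label{eqkey}
Q(a+\eta u)\,g(u)=\sum_{i=1}^{\ell'}c_i(a)\,Y_i(a+\eta u)\qquad\mbox{for every }a\in\Z^r.
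\end{equation}
Here each $Y_i(t)$ is a combination of $1$ and of the functions $\Phi_j(\lambda_j(t)+k)$, with coefficients in $\C[t]$ independent of $a$. In particular
\begin{equation}\label{eqtype}
Y_i(t)\prod_{j=1}^q\sin(\pi b\lambda_j(t))^m\quad\mbox{is entire of exponential type on }\C^r.
\end{equation}

\section{A zero estimate}\label{seczero}

In this section we prove the result that will make our determinant non-zero. We put $B_N=\{N,N+1,\dots,2N\}^r$; the degree of a polynomial in $t$ is its total degree.

\begin{Prop}\label{propzero}
There exist an integer $\nu_1$, depending only on the data of \S\ref{secmodule}, and a constant $c_r>0$, depending only on $r$, with the following property. Let $T>\nu\ge\nu_1$ be integers, and let $h_1,\dots,h_d\in\K[u]$ satisfy
\begin{equation}\label{eqhyp}
\ord\Big(c+\sum_{j=1}^dx_jh_j\Big)\le\nu\qquad\mbox{for all }c\in\calR\mbox{ and }x\in\K^d\setminus\{0\}.
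\end{equation}
Let $N$ be large in terms of these data. Let $P_1,\dots,P_{\ell'},\widetilde P_1,\dots,\widetilde P_d\in\K[t]$ have degree at most $D$ and be not all zero. If $w=\sum_iP_ic_i+\sum_j\widetilde P_jh_j\in\calE$ satisfies $\ord w(a)\ge T$ for every $a\in B_N$, then
$$
(\ell+d)D\ge c_rN(T-\nu)^{1/r}.
$$
\end{Prop}

We shall use Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{phil} in the following special case, where the group is $\C^r$ and multiplicities are taken along $\C\eta$. It is trivial if $r=1$.

\begin{lem}[Philippon]\label{lemphil}
Let $\Sigma\subset\C^r$ be a finite set containing $0$, let $J\ge0$ be an integer, and let $\Delta\in\C[t]$ be non-zero. Assume that $\ord\Delta(a+\eta u)\ge rJ+1$ whenever $a$ is a sum of $r$ elements of $\Sigma$. Then there is a vector subspace $H$ of $\C^r$, of codimension $e\ge1$, such that
$$
(J+1)^{\epsilon}\,\Card\big((\Sigma+H)/H\big)\le\kappa_r(\deg\Delta)^e.
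$$
Here $\epsilon=0$ if $\eta\in H$, $\epsilon=1$ otherwise, and $\kappa_r\ge1$ depends only on $r$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{propzero}]
Consider the difference module $\calM=\calC\oplus\calA^d$ and the map $\ev:\calM\to\calE$ that sends $(c,f_1,\dots,f_d)$ to $c+\sum_jf_jh_j$. This map is $\calA$-linear and commutes with translations. Let $v=(\sum_iP_ic_i,\widetilde P_1,\dots,\widetilde P_d)$. Then $v\neq0$ and $\ev(v)=w$. We denote by $\calM_v$ the submodule generated by the translates of $v$.

\medskip

\noindent{\bf Step 1:} There is a finite-dimensional $\K$-subspace $\calW\subset\calM$, independent of $v$ and $N$, such that for every $a\in B_N$ some $v_0\in\calW\cap\calM_v$ satisfies $\ord\ev(v_0)(a)\le\nu$.

\medskip

For each of the finitely many Jordan--H\"older factors $\calS$ of $\calC$, fix a finite family $(\sigma_i)$ of generators over $\calA$. Let $\calW_1$ be the $\K$-span of all $\psi(\sigma_i)$, as $\calS$ and $\psi\in\Hom(\calS,\calC)$ vary. It has finite dimension by Lemma \ref{lemmod}. We take $\calW=(\calW_1+\calR)\oplus\K^d$.

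For each $\calS$ and each $e$ which is, up to sign, a vector of the canonical basis of $\Z^r$, write
\begin{equation}\label{eqsigma}
\tau^e\sigma_i=\sum_kf_{e,i,k}\,\sigma_k\qquad\mbox{with }f_{e,i,k}\in\calA.
\end{equation}
By the sign condition on the $\lambda_j$, there is an integer $N_0$ such that these finitely many rational functions are regular at every point of $[N_0,\infty)^r$. Put $a_0=(N_0,\dots,N_0)$. The space $\{y(a_0):y\in\calW_1\}$ has finite dimension, so the orders of its non-zero elements are bounded by some integer $\nu_1$. We assume $N\ge N_0$.

Suppose first that $\calM_v\cap\calC\neq0$. This module contains a simple submodule, of the form $\psi(\calS)$ with $\psi\ne0$. Let $o(a)=\min_i\ord\psi(\sigma_i)(a)$. By \eqref{eqsigma},
$$
\psi(\sigma_i)(a+e)=\sum_kf_{e,i,k}(a+\eta u)\,\psi(\sigma_k)(a).
$$
If $o(a_0)$ were infinite, then so would be every $o(a)$, and $\psi$ would be zero. Hence $o(a_0)\le\nu_1$. The same relation gives $o(a+e)\ge o(a)$ for $a\in[N_0,\infty)^r$, with both signs of $e$. So $o$ is constant on the integer points of this set, and one of the $\psi(\sigma_i)$ is a suitable $v_0$.

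Suppose now that $\calM_v\cap\calC=0$. Then the $\widetilde P_j$ are not all zero. Taking successive finite differences of $v$, we find $v_0=(c,x)\in\calM_v$ with $x\in\K^d\setminus\{0\}$. For every $e$ we have $\tau^ev_0-v_0\in\calM_v\cap\calC=0$, so that $c\in\calR$. By \eqref{eqhyp}, this $v_0$ is suitable.

\medskip

\noindent{\bf Step 2:} Construction of a polynomial with many zeros.

\medskip

Let $k=\ell'+d$. By Lemma \ref{lemmod}, $\calM$ embeds in $\calM\otimes_\calA\K(t)$. We identify this space with $\K(t)^k$ by means of $c_1,\dots,c_{\ell'}$ and the canonical basis of $\calA^d$. The $\K(t)$-spans of $\{\tau^ev:e\in\N^r,\ |e|\le i\}$, for $i=0,1,\dots$, increase strictly until they become stable under translations. Hence the $\K(t)$-span of $\calM_v$ has a basis $v_1,\dots,v_p$ made of vectors $\tau^ev$ with $e\in\N^r$ and $|e|<k$.

Choose a non-zero $Q_0\in\K[t]$ such that the elements of $Q_0\calW$, and the $Q_0\tau^ec_i$ with $|e|<k$, have polynomial coordinates. The coordinates of $Q_0v_1,\dots,Q_0v_p$ are then polynomials of degree at most $D+C_0$, where $C_0$ does not depend on $v$, $D$ or $N$. Let $\Delta$ be a non-zero minor of size $p$ of their matrix, so that
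\begin{equation}\label{eqdeg}
\deg\Delta\le k(D+C_0).
\end{equation}
By Cramer's rule, every $v_0\in\calW\cap\calM_v$ satisfies $\Delta v_0=\sum_i\Delta_iv_i$ with $\Delta_i\in\K[t]$. If $a\in\{N,\dots,2N-k\}^r$, then $\ord\ev(v_i)(a)\ge T$ for $1\le i\le p$. With the element $v_0$ given by Step~1 we obtain
$$
\ord\Delta(a+\eta u)\ge T-\nu\qquad\mbox{for every }a\in\{N,\dots,2N-k\}^r.
$$

\noindent{\bf Step 3:} Application of Lemma \ref{lemphil}.

\medskip

We apply it to $\Delta(t_1+N,\dots,t_r+N)$, with $\Sigma=\{0,\dots,N'\}^r$, $N'=\lfloor(N-k)/r\rfloor$ and $J=\lfloor(T-\nu-1)/r\rfloor$. The image of $\Z^r$ spans $\C^r/H$, so its rank $e'$ is at least $e$, and $\Card((\Sigma+H)/H)\ge(N'+1)^{e'}$. If $e'=e$ then $H$ is spanned by $H\cap\Z^r$. In this case $\eta\notin H$, because the $\eta_i$ are linearly independent over $\Q$. In all cases, since $N$ is large,
$$
\kappa_r(\deg\Delta)^e\ge(N'+1)^e\min(J+1,N'+1)\ge\Big(\frac N{2r}\Big)^e\,\frac{T-\nu}r .
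$$
As $1\le e\le r$, this gives $\deg\Delta\ge N(T-\nu)^{1/r}/(2r^2\kappa_r)$. Together with \eqref{eqdeg}, it proves the proposition with $c_r=1/(4r^2\kappa_r)$.
\end{proof}

\section{Analytic and arithmetic estimates}\label{secest}

In \S\ref{ssecmult} we construct polynomials that remove the poles of the $c_i$ and of the $Y_i$ at a small cost. In \S\ref{ssecdiv} we exhibit a large divisor of the determinant.

We fix an integer $T\ge1$. If $w\in\calE$ and no $w(a)$ with $a\in B_N$ has a pole, we denote by $[w]$ the column vector of the coefficients of $u^s$ in $w(a)$, for $a\in B_N$ and $0\le s<T$. We use the same notation for series with complex coefficients. We write $|t|=\max_i|t_i|$ for $t\in\C^r$, and $|\alpha|=\sum_i\alpha_i$ for a multi-index $\alpha\in\N^r$. We assume that $N$ exceeds the houses of the $\eta_i$. Then
\begin{equation}\label{eqdisk}
|a+\sigma(\eta)u|\le3N\qquad\mbox{for $a\in B_N$, $|u|\le1$ and every embedding $\sigma:\K\to\C$.}
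\end{equation}

\subsection{Removing the poles}\label{ssecmult}

For an integer $R\ge1$ let
$$
\Pi_R(x)=\prod_{k=-R}^R\binom{x+kN}N,\qquad G_R(t)=\prod_{j=1}^q\Pi_R\big(b\lambda_j(t)\big)^m .
$$
The polynomial $\Pi_R$ vanishes at every integer of $[-RN,RN]$, and $\deg G_R=qm(2R+1)N$.

\begin{lem}\label{lemmult}
There exist positive integers $C$ and $R_0$, depending only on the data of \S\ref{secmodule}, with the following property. Let $S\ge3$, $T\le S$, $R_0\le R\le S$ and $h_1,\dots,h_d\in\OK[u]$. Let $N$ be large in terms of these data.
\begin{itemize}
\item[$(i)$] There is a positive integer $\delta$ such that, with
$$
y_i=\delta\,G_{R_0}c_i\qquad\mbox{and}\qquad\widetilde y_j=\delta\,G_{R_0}G_RQ\,h_j,
$$
the vectors $[y_i]$ and $[\widetilde y_j]$ are defined and have entries in $\OK$, of house at most $S^{CRN}$.
\item[$(ii)$] For every integer $D\ge1$ there are $Z_1,\dots,Z_{\ell'}\in\C[t]$, of degree less than $D$, such that $G_RY_i-Z_i$ is holomorphic for $|t|\le3N$ and bounded there by $S^{CRN}(R_0/R)^D$.
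\end{itemize}
\end{lem}

\begin{proof}
The implied constants depend only on the data of \S\ref{secmodule}.

$(i)$ Let $U$ be an integer-valued polynomial of degree at most $N$, and let $A\in\Z$. On polynomials we have $\frac{\dd}{\dd x}=\sum_{j\ge1}(-1)^{j-1}\nabla^j/j$, where $\nabla U(x)=U(x+1)-U(x)$. So $U^{(s)}(A)$ is a $\Z$-linear combination of numbers $1/(j_1\cdots j_s)$ with $j_i\ge1$ and $j_1+\cdots+j_s\le N$. Let $\delta_0$ be $T!$ times the least common multiple of these products $j_1\cdots j_s$, for all $s<T$. Then the first $T$ Taylor coefficients of $\delta_0U$ at $A$ are integers.

The $p$-adic valuation of such a product is zero if $p>N$. It is at most $N/p$, since $v_p(j)\le j/p$. It is also at most $T\log N/\log p$, and at most $T$ if $p>\sqrt N$. By the estimates of Chebyshev and Mertens we obtain, for large $N$,
\begin{equation}\label{eqdelta}
\log\delta_0\le\log T!+T\sqrt N\log N+T\sum_{p\le N/T}\log p+N\!\!\sum_{N/T<p\le N}\!\!\frac{\log p}p=O(N\log S).
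\end{equation}
Let $d_N={\rm lcm}(1,\dots,N)=e^{O(N)}$. For $0\le i<N$ we have
$$
\frac1{x-i}\binom xN=\frac1{N\binom{N-1}i}\binom xi\binom{x-i-1}{N-1-i}.
$$
Moreover $N\binom{N-1}i$ divides $d_N$, because its inverse is $\int_0^1x^i(1-x)^{N-1-i}\dd x$. Hence $\frac{d_N}{x-i}\binom xN$ is integer-valued.

For $a\in B_N$ we have $\lambda_j(a)=O(N)$. By \eqref{eqcji} and \eqref{eqmod}, there is a positive integer $\delta_1=e^{O(N)}$, independent of $a\in B_N$, such that $\delta_1c_i(a)$ is a linear combination of $O(N)$ terms $\lambda_j(t)^e$ and $(b\lambda_j(t)-k)^{-e}$ evaluated at $t=a+\eta u$. Here $0\le e\le m$, and $|k|\le R_0N$ if $R_0$ is large enough; the coefficients are algebraic integers of house $e^{O(N)}$. After multiplication by $d_N^mG_{R_0}$, each term becomes a product of $O(1)$ integer-valued polynomials of degree at most $N$, each one evaluated at a linear form in $t$ with integer coefficients. Likewise $G_{R_0}G_R$ is a product of $O(R)$ such factors. Since $\eta\in\OK^r$, all entries are therefore integral for some $\delta$ of the form $\delta_1d_N^m\delta_0^{O(R)}=S^{O(RN)}$.

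If $x=O(RN)$ and $|k|\le R$, the inequality $N!\ge(N/e)^N$ gives
\begin{equation}\label{eqbinom}
\Big|\binom{x+kN}N\Big|\le S^{O(N)}.
\end{equation}
The same bound holds if one linear factor is omitted. The bound on the houses now follows from \eqref{eqdisk} and Cauchy's inequality on $|u|=1$.

$(ii)$ Choose $C_1\ge1$ such that $|b\lambda_j(t)|\le C_1|t|$ for all $j$ and $t$, and take $R_0\ge6C_1$. The function $\Pi_R(x)/\sin(\pi x)$ is holomorphic on the square $|{\rm Re}\,x|,|{\rm Im}\,x|\le RN+\frac12$, and $|\sin(\pi x)|\ge1$ on its boundary. By \eqref{eqbinom} and the maximum principle, this function is bounded by $S^{O(RN)}$ on the square. By \eqref{eqtype}, $G_RY_i$ is thus holomorphic and bounded by $S^{O(RN)}$ for $|t|\le RN/C_1$. By Cauchy's inequality, its homogeneous component of degree $k$ is at most $S^{O(RN)}(3C_1/R)^k$ for $|t|\le3N$. We take for $Z_i$ the sum of the components of degree less than $D$.
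\end{proof}

\subsection{A large divisor}\label{ssecdiv}

For an integer $D\ge1$, let $M(D)$ be the number of $\alpha\in\N^r$ with $|\alpha|<D$, and let $W(D)$ be the sum of the $|\alpha|$ over these $\alpha$. Then
\begin{equation}\label{eqMW}
D^r/r!\le M(D)\le D^r\qquad\mbox{and}\qquad W(D)\le D^{r+1}.
\end{equation}
By a \emph{block of degree $D$} we mean a family of columns $([t^\alpha y])_{|\alpha|<D}$, where $y\in\calE$ and $[y]$ has entries in $\OK$.

\begin{lem}\label{lemdiv}
For every $D$ large in terms of $T$ and $\eta$, there is a positive integer $\Lambda(D)$ with the following properties.
\begin{itemize}
\item[$(i)$] If a matrix consists of blocks of such degrees $D^{(1)},D^{(2)},\dots$, then every minor that involves all its columns is divisible in $\OK$ by $\prod_i\Lambda(D^{(i)})$.
\item[$(ii)$] We have $\log\Lambda(D)\ge W(D)\log(D/T^{1/r})-C_rD^{r+1}$, where $C_r$ depends only on $r$.
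\end{itemize}
\end{lem}

\begin{proof}
Let $p\le D$ be a prime, and let ${\mathcal O}_p=\OK\otimes\Z_{(p)}$. In a block of degree $D$ we may replace the monomials with any basis of the ${\mathcal O}_p$-module of polynomials of degree less than $D$. This multiplies the minor by a unit of ${\mathcal O}_p$.

Put $U_i=t_i^p-t_i$, and write $\alpha=\alpha'+p\alpha''$ with $0\le\alpha'_i<p$. The polynomials $t^{\alpha'}U^{\alpha''}$ with $|\alpha|<D$ form such a basis, because $t^{\alpha'}U^{\alpha''}-t^\alpha$ has degree less than $|\alpha|$. For $a\in\Z^r$, the polynomial $U_i(a+\eta u)$ lies in the ideal $(p,u)$. Hence the column $[t^{\alpha'}U^{\alpha''}y]$ is divisible by $p^{e_p(\alpha)}$, where
$$
e_p(\alpha)=\max(0,|\alpha''|-T).
$$
We use this exponent when $p\le D/T$.

Assume now that $p>D/T$. Since $D$ is large, $p\ge T$ and $\eta_1$ is a unit of ${\mathcal O}_p$. Then $U_i(a+\eta u)\equiv-\eta_iu$ modulo $(p,u^T)$. For $i\ge2$ we replace $U_i$ with $U_i-\eta_i\eta_1^{-1}U_1$, whose value at $a+\eta u$ lies in $(p,u^T)$. We still have a basis, because this substitution acts invertibly on the homogeneous polynomials in $U_1,\dots,U_r$ of each degree. The column of index $\alpha$ is now divisible by $p^{e_p(\alpha)}$, where
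$$
e_p(\alpha)=\alpha''_2+\cdots+\alpha''_r.
$$

Thus $(i)$ holds with $\Lambda(D)=\prod_{p\le D}\prod_{|\alpha|<D}p^{e_p(\alpha)}$. By the estimates of Chebyshev and Mertens,
\begin{align*}
\sum_{p\le D}e_p(\alpha)\log p&\ge\sum_{p\le D/T}\Big(\frac{|\alpha|}p-r-T\Big)\log p+\sum_{D/T<p\le D}\Big(\frac{|\alpha|-\alpha_1}p-r\Big)\log p\\
&\ge|\alpha|\log D-\alpha_1\log T-C_rD.
\end{align*}
By symmetry, the sum of the $\alpha_1$ over $|\alpha|<D$ is $W(D)/r$. Summing over $\alpha$ gives $(ii)$.
\end{proof}

\section{Proofs of Theorems \ref{thdiff} and \ref{thmain}}\label{secfin}

We now construct the determinant and compare the estimates obtained above.

\subsection{Proof of Theorem \ref{thdiff}}

Recall that $g$ has been normalized in \S\ref{ssecnorm}. Let $S$ be large in terms of the data of \S\ref{secmodule}. It remains fixed, and $N$ will tend to infinity. Put
$$
V_k=\Span_\K(g_0,\dots,g_{k-1})\qquad\mbox{and}\qquad d_0=\max(\dim V_S,\,2^{r+1}\ell).
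$$
We may assume that $d_0\le(\log S)^2$, since otherwise there is nothing to prove.

\medskip

\noindent{\bf Step 1:} Choice of the parameters.

\medskip

Let $J=\lfloor S/(d_0+1)\rfloor$. Then $J\ge S/(2(\log S)^2)$, so that $J>\max(\nu_0,\nu_1)$. The $d_0+1$ spaces $V_J\subset V_{2J}\subset\cdots\subset V_{(d_0+1)J}$ have dimensions between $1$ and $d_0$. Hence two consecutive ones are equal: there are $\nu\ge J$ and $T=\nu+J\le S$ such that $V_\nu=V_T$. Let $\xi_1,\dots,\xi_d$ be a basis of this space, where $1\le d\le d_0$. Dividing the $\xi_j$ by a positive integer if necessary, we have
\begin{equation}\label{eqxi}
g(u)\equiv\sum_{j=1}^d\xi_jh_j(u)\bmod u^T,\qquad h_j\in\OK[u],\quad\deg h_j<T.
\end{equation}
For $x\in\K^d\setminus\{0\}$ we have $\sum_jx_jh_j=\sum_{s<T}X(g_s)u^s$, where $X$ is the non-zero linear form on $V_T$ such that $X(\xi_j)=x_j$. This polynomial has order less than $\nu$, because $V_\nu=V_T$. Together with \eqref{eqnorm}, this proves \eqref{eqhyp}.

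We put $\eps=(\ell/d_0)^{1/(r+1)}$, so that $1/\log S\le\eps\le1/2$, and
$$
R=\lfloor S^{1/(2r)}\rfloor,\qquad D_1=\Big\lfloor\frac{NS^{1/r}}{(\log S)^5}\Big\rfloor,\qquad D_2=\lfloor\eps D_1\rfloor.
$$
Let $C$, $R_0$, $y_i$ and $\widetilde y_j$ be given by Lemma \ref{lemmult}. Since $S$ is large, we have for large $N$:
\begin{gather}
(2C+1)RN\log S\le D_2,\qquad\deg(G_{R_0}G_RQ)\le D_1,\label{eqpar1}\\
\ell'D_1^{r+1}+dD_2^{r+1}\le2\ell D_1^{r+1},\qquad3NT^{1/r}/D_2\le4(\log S)^6.\label{eqpar2}
\end{gather}

\noindent{\bf Step 2:} A non-zero determinant.

\medskip

Consider the matrix with the $M=\ell'M(D_1)+dM(D_2)$ columns
$$
[t^\alpha y_i]\quad(1\le i\le\ell',\ |\alpha|<D_1)\qquad\mbox{and}\qquad[t^\alpha\widetilde y_j]\quad(1\le j\le d,\ |\alpha|<D_2).
$$
A non-trivial $\K$-linear relation between them would provide an element $w$ as in Proposition \ref{propzero}, with $D=2D_1$ by \eqref{eqpar1}. We would then have
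$$
\frac{4NS^{1/r}}{(\log S)^3}\ge2(\ell+d)D_1\ge c_rNJ^{1/r}\ge\frac{c_rNS^{1/r}}{2(\log S)^2},
$$
which is false since $S$ is large. So the matrix has a non-zero minor $\frD\in\OK$ of size $M$. By Lemma \ref{lemdiv}, $\frD$ is divisible by $\Lambda=\Lambda(D_1)^{\ell'}\Lambda(D_2)^d$.

\medskip

\noindent{\bf Step 3:} Upper bounds.

\medskip

By Lemma \ref{lemmult} $(i)$, Eq.~\eqref{eqdisk} and Cauchy's inequality, the entries of a column of index $\alpha$ have house at most $T(3N)^{|\alpha|}S^{CRN}$. Since $M!\le M^M$ and $\log M=o(N)$, Eq.~\eqref{eqpar1} gives, for every embedding $\sigma:\K\to\C$,
\begin{equation}\label{eqtriv}
|\sigma(\frD)|\le\Omega,\qquad\mbox{where }\Omega=(3N)^{\ell'W(D_1)+dW(D_2)}\,e^{MD_2}.
\end{equation}

For the inclusion $\K\subset\C$ we can do better. Eqns.~\eqref{eqkey} and \eqref{eqxi} yield, for $a\in B_N$,
$$
\sum_{j=1}^d\xi_j\,\widetilde y_j(a)\equiv\sum_{i=1}^{\ell'}(G_RY_i)(a+\eta u)\,y_i(a)\bmod u^T.
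$$
Let $Z_i$ be given by Lemma \ref{lemmult} $(ii)$ with $D=D_1-D_2$. For $|\alpha|<D_2$ we have
\begin{equation}\label{eqsmall}
\sum_{j=1}^d\xi_j[t^\alpha\widetilde y_j]-\sum_{i=1}^{\ell'}[t^\alpha Z_iy_i]=\sum_{i=1}^{\ell'}\big[t^\alpha(G_RY_i-Z_i)y_i\big].
\end{equation}
Since $\deg(t^\alpha Z_i)<D_1$, the vector $[t^\alpha Z_iy_i]$ is a complex linear combination of the columns $[t^\beta y_i]$ of our matrix. Therefore $\frD$ does not change if we replace each of the $M(D_2)$ columns $[t^\alpha\widetilde y_1]$ with $\xi_1^{-1}$ times \eqref{eqsmall}. The entries of this new column are at most
$$
|\xi_1|^{-1}\ell\,T\,(3N)^{|\alpha|}S^{2CRN}(R_0/R)^{D_1-D_2}
$$
in modulus. As $\xi_1$ does not depend on $N$, Eq.~\eqref{eqpar1} now gives
\begin{equation}\label{eqgain}
|\frD|\le\Omega\,(R_0/R)^{(D_1-D_2)M(D_2)}.
\end{equation}

\noindent{\bf Step 4:} Conclusion.

\medskip

The norm of $\frD/\Lambda$ is a non-zero rational integer. Hence \eqref{eqtriv} and \eqref{eqgain} imply
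\begin{equation}\label{eqfinal}
(D_1-D_2)M(D_2)\log(R/R_0)\le[\K:\Q]\log(\Omega/\Lambda).
\end{equation}
By \eqref{eqMW}, the left-hand side is at least $\frac{D_1}2\cdot\frac{D_2^r}{r!}\cdot\frac{\log S}{3r}$. By Lemma \ref{lemdiv} $(ii)$ and Eqns.~\eqref{eqMW} and \eqref{eqpar2},
\begin{align*}
\log(\Omega/\Lambda)&\le\ell'W(D_1)\log\frac{3NT^{1/r}}{D_1}+dW(D_2)\log\frac{3NT^{1/r}}{D_2}+2\ell(C_r+1)D_1^{r+1}\\
&\le2\ell D_1^{r+1}\big(6\log\log S+\log4+C_r+1\big)\\
&\le14\,\ell D_1^{r+1}\log\log S.
\end{align*}
We divide \eqref{eqfinal} by $D_1^{r+1}$ and let $N$ tend to infinity. Since $D_2/D_1\to\eps$, we obtain
$$
\eps^r\log S\le84\,r\cdot r!\,\ell\,[\K:\Q]\log\log S.
$$
Therefore
$$
d_0=\ell\,\eps^{-(r+1)}\ge\ell^{-1/r}\left(\frac{\log S}{84\,r\cdot r!\,[\K:\Q]\log\log S}\right)^{1+1/r}.
$$
For large $S$ the right-hand side exceeds $2^{r+1}\ell$, so that $d_0=\dim V_S$. This proves Theorem~\ref{thdiff}.\qed

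\subsection{Proof of Theorem \ref{thmain}}\label{ssecfinun}

Let $\Phi$ be the function of Proposition \ref{propmellin}. Put $\omega=e^{2i\pi/q}$ and $\K'=\K(\omega)$, and consider
$$
g(u)=\frac1q\sum_{j=1}^q\omega^{-j(\bar s-1)}\,\Phi(-\omega^ju)=\sum_{\substack{s>s_0\\ s\equiv\bar s\bmod q}}F_n^{[s]}(z_0)\,u^{s-1}.
$$
Each of the $q$ terms of the first sum has infinitely many poles, and the poles of different terms lie on different half-lines starting at $0$. Hence $g$ is not a rational function.

The numbers $-\omega^j$ span a $\Q$-vector space of dimension $r=\varphi(q)$. So Theorem \ref{thdiff} applies over $\K'$, with an integer $\ell$ that depends only on $F$ and $q$. Finally, $[\K':\Q]\le\varphi(q)[\K:\Q]$, and numbers that are linearly independent over $\K'$ are so over $\K$. This proves Theorem~\ref{thmain}.\qed

\begin{thebibliography}{99}

\bibitem{andre} Y. Andr\'e, \emph{S\'eries Gevrey de type arithm\'etique, I. Th\'eor\`emes de puret\'e et de dualit\'e}, Ann. of Math. {\bf151} (2000), 705--740.

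\bibitem{BR} K. Ball, T. Rivoal, \emph{Irrationalit\'e d'une infinit\'e de valeurs de la fonction z\^eta aux entiers impairs}, Invent. Math. {\bf146} (2001), 193--207.

\bibitem{fauzan} A. Fauzan, \emph{$\zeta(5)$ is irrational}, preprint (2026), zenodo:22826419.

\bibitem{fis} S. Fischler, \emph{Linear independence of odd zeta values using Siegel's lemma}, arXiv:2109.10136.

\bibitem{FLSZ} S. Fischler, L. Lai, J. Sprang, W. Zudilin, \emph{Many more odd zeta values are irrational}, arXiv:2611.16156.

\bibitem{FR1} S. Fischler, T. Rivoal, \emph{Linear independence of values of $G$-functions}, J. Eur. Math. Soc. {\bf22} (2020), 1531--1576; arXiv:1701.09051.

\bibitem{FR2} S. Fischler, T. Rivoal, \emph{Linear independence of values of $G$-functions, II. Outside the disk of convergence}, Ann. Math. Qu\'ebec {\bf45} (2021), 53--93; arXiv:1811.08758.

\bibitem{laurent} M. Laurent, \emph{Sur quelques r\'esultats r\'ecents de transcendance}, Ast\'erisque {\bf198--200} (1991), 209--230.

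\bibitem{lepetit} G. Lepetit, \emph{On the linear independence of values of $G$-functions}, J. Number Theory {\bf219} (2021), 300--343; arXiv:2105.07683.

\bibitem{marco} R. Marcovecchio, \emph{Linear independence of linear forms in polylogarithms}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf5} (2006), 1--11.

\bibitem{mis1} L. Mistiaen, \emph{Linear independence of values of Dirichlet $L$ functions}, arXiv:2512.02612.

\bibitem{mis2} L. Mistiaen, \emph{Linear independence of values of polylogarithms with periodic coefficients, outside the disk of convergence}, arXiv:2610.09774.

\bibitem{phil} P. Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France {\bf114} (1986), 355--383; errata and addenda, ibid. {\bf115} (1987), 397--398.

\bibitem{riv} T. Rivoal, \emph{Ind\'ependance lin\'eaire des valeurs des polylogarithmes}, J. Th\'eor. Nombres Bordeaux {\bf15} (2003), 551--559.

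\bibitem{shid} A. B. Shidlovskii, \emph{Transcendental numbers}, de Gruyter Studies in Math. {\bf12}, de Gruyter, Berlin, 1989.

\bibitem{siegel} C. L. Siegel, \emph{\"Uber einige Anwendungen diophantischer Approximationen}, Abh. Preuss. Akad. Wiss., Phys.-Math. Kl. (1929), no.~1.

\end{thebibliography}

\bigskip

\noindent\emph{Key words and phrases.} $G$-functions, Dirichlet series, Mellin transform, difference equations, interpolation determinants, zero estimates.

\medskip

\noindent\emph{2020 Mathematics Subject Classification.} Primary 11J72; Secondary 11J91, 11M32, 39A06.

\end{document}
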